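\documentclass[12pt,amsmath,amssymb]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{booktabs}
\usepackage{hyperref}

\newcommand{\GeV}{\mathrm{GeV}}
\newcommand{\MeV}{\mathrm{MeV}}
\newcommand{\eV}{\mathrm{eV}}
\newcommand{\Mbar}{\overline M_{\mathrm{Pl}}}
\newcommand{\Neff}{N_{\mathrm{eff}}}
\newcommand{\Th}{\widehat T}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cmg}{\mathrm{cm^2\,g^{-1}}}

\begin{document}

\title{A Universal Axion in a Flipped Twin Sector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An axion shared with a copy of the Standard Model whose scales are five
times larger is about 25 times heavier than the ordinary QCD axion. Raby
and Watson proposed that this axion and the twin baryons form the dark
matter, but left the viability of the twin baryons open. Their benchmark
has dark acoustic oscillations on megaparsec scales and is excluded. We
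show that the same Yukawa matrices admit exactly one other hypercharge
assignment, and that it gives a viable cosmology while preserving strong-CP
alignment and the axion mass.

In this flipped twin sector the charged leptons can all be heavier than the
pion. Pion capture then removes the twin protons. Using the measured width
of pionic hydrogen, we bound the charged fraction of twin matter by
$3\times10^{-6}$, independently of its initial value. Twin matter decouples
from twin light before the comoving horizon reaches $1.5$ kpc, so the
observable linear cosmology is $\Lambda$CDM with a small amount of
free-streaming radiation.

A Dirac seesaw equates the two baryon numbers. The axion fraction of the
dark matter then fixes both the mass enhancement and the twin-neutron
self-interaction. For an axion fraction below ten percent, the enhancement
is 23--29 and $\sigma/m=0.06$--$0.12\,\cmg$, just below the
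cluster-lensing limit.
\end{abstract}

\maketitle

\section{Scope and assumptions}
\label{sec:scope}

Let one axion couple equally to visible QCD and to the QCD of a twin
Standard Model \cite{Rubakov,Berezhiani,Hook,Dunsky}. If the twin quark
masses and confinement scale are all larger by a factor $r$, the
topological susceptibilities obey $\chi'=r^4\chi$. At fixed $f_a$ the
axion mass is enhanced by
\begin{equation}
 R_a=\sqrt{1+r^4}.
 \label{eq:Ra}
\end{equation}
Raby and Watson \cite{RW} computed the homogeneous cosmology for $r=5$,
$f_a=10^{12}\,\GeV$, initial angle $\Theta_i=0.1$, and entropy ratio
$\zeta\equiv s'/s=0.051$. They found $\Omega_ah^2=0.00312$ and
$\Delta\Neff=0.14$, and chose the twin baryon asymmetry to supply the
other $97\%$ of the dark matter. They did not calculate the composition,
perturbations, or self-interactions of the twin matter, and stressed that
their result was conditional on these. Our purpose is to remove that
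condition.

We retain the following premises of Ref.~\cite{RW}. The color anomalies and
the ultraviolet vacuum angles, including heavy thresholds, are equal, and
other contributions to the axion potential are negligible. The Yukawa
matrices coincide at a high scale, a property reported there as a
preliminary finding. The Higgs expectation values and confinement scales
satisfy $v'/v\simeq\Lambda'/\Lambda=r$, and the electromagnetic couplings
agree at corresponding hadronic momenta. The twin bath is colder, and
kinetic mixing and the Higgs portal are negligible. Below the matching scale
we take each sector to be a one-doublet Standard Model with three singlet
fermions.

We add three assumptions:
\begin{enumerate}
\item[(a)] The twin Higgs doublet has the opposite hypercharge.
\item[(b)] The singular values of the neutrino Yukawa matrix lie between
$1.7\times10^{-3}$ and $10^{-2}$.
\item[(c)] The charge $\mathcal Q=(B-L)-(B-L)'$ is conserved and zero, and
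the asymmetries are generated before either electroweak crossover.
\end{enumerate}
With $F_a=\Omega_a/\Omega_{\rm DM}$, the bounds below are derived for
\begin{equation}
 F_a\le0.1,\qquad 10^{-3}\le\zeta\le0.051 .
 \label{eq:range}
\end{equation}
We find that the whole region $\zeta\le0.031$ passes the radiation,
structure-formation, and self-interaction tests. All new numbers are
evaluations of closed formulas. The normalization of the axion abundance is
taken from Ref.~\cite{RW}.

\subsection{Relation to other twin-neutron models}

Twin-neutron dark matter is well known. It is usually obtained by changing
the light-quark mass ratios, through unequal Yukawa couplings
\cite{BHH,Bodas,Asadi} or a second Higgs doublet \cite{An,Beauchesne}. In
general this changes $\chi'$, and unequal Yukawa couplings also remove the
reason for strong-CP alignment. The twin nuclear physics must then be
extrapolated from its measured point. In the recent detailed study of
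Ref.~\cite{Asadi}, the unknown twin deuteron binding energy is the main
uncertainty in the charged abundance. Farina \cite{Farina} keeps similar
Yukawa couplings, but either removes the light twin photon or requires heavy
twin neutrinos and no twin lepton asymmetry. With a shared axion,
mirror-neutron dark matter has been obtained near $100$ TeV \cite{Fukuda}.

We also borrow three ideas. The hypercharge reflection is that of flipped
$SU(5)$ \cite{Barr,DKN}. The Dirac seesaw between sectors is from
Refs.~\cite{Gu,Earl}. Removal of dark protons by pion capture appears, for
example, in Ref.~\cite{Figueroa}. To our knowledge, the flipped twin sector,
the bounds in Eqs.~\eqref{eq:Xbound} and \eqref{eq:dragbound}, and the
joint prediction in Eq.~\eqref{eq:family} are new. Their common basis is
that flipping gives neutral twin matter while leaving twin QCD at the point
where it has been measured.

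\section{Hypercharge rather than Yukawa couplings}
\label{sec:flip}

\subsection{The two assignments}

In terms of left-handed fermions, both sectors contain
\begin{equation}
 -\mathcal L=Y_u\,QHU+Y_d\,QH^\dagger D
            +Y_\nu\,LHN+Y_e\,LH^\dagger E+\text{h.c.}
 \label{eq:yukawa}
\end{equation}
with the same four nonsingular matrices. Standard Model matter content fixes
the doublet hypercharges to $y_Q=1/6$ and $y_L=-1/2$. Gauge invariance
then requires
\begin{equation}
 y_U=-\tfrac16-y_H,\quad y_D=-\tfrac16+y_H,\quad
 y_N=\tfrac12-y_H,\quad y_E=\tfrac12+y_H .
\end{equation}
One of $N$ and $E$ must be neutral, so $y_H=\pm1/2$. Both signs give the
Standard Model representations and are therefore anomaly free.

The visible sector has $y_H=+1/2$, as does the twin sector of
Ref.~\cite{RW}. For $y_H'=-1/2$ the twin hypercharge is $(B-L)-Y$, where
$Y$ is the usual assignment, and the neutral fermion is $E'$. The twin
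masses, divided by $r$, are
\begin{equation}
 \begin{array}{ll}
 \text{charge }+2/3: & m_d,\ m_s,\ m_b,\\
 \text{charge }-1/3: & m_u,\ m_c,\ m_t,\\
 \text{charge }-1:   & \text{singular values of }Y_\nu v/\sqrt2 .
 \end{array}
 \label{eq:spectrum}
\end{equation}
The list of six quark masses is unchanged. By assumption (b), the charged
leptons have masses $r\times(0.3\text{--}1.7)\,\GeV$ and decay by
$\ell'\to\pi'\nu'$. The lightest charged twin particle is the pion, which
is stable.

\subsection{Strong-CP alignment and the susceptibility}

The phase of $\langle H\rangle$ cancels between the two quark mass matrices.
In either sector, therefore,
\begin{equation}
 \bar\theta=\theta_{\rm YM}+\arg\det(Y_uY_d).
\end{equation}
This expression does not contain $y_H$, so $\bar\theta'=\bar\theta$ at
tree level. Corrections from the CKM phase are many orders of magnitude below
$10^{-10}$ \cite{EllisGaillard,Hook}. Leptonic phases can be estimated by
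power counting. A flavor invariant quadratic in the Yukawa couplings of the
neutral singlets is the trace of a product of two Hermitian matrices and is
real. A CP-odd invariant is thus at least quartic in these couplings, which
are $Y_\nu$ in the visible sector and $Y_e$ in the twin sector. Reaching
colored fields takes at least two loops, so
$|\delta\bar\theta|\lesssim(10^{-2})^4/(16\pi^2)^2\simeq4\times10^{-13}$.

Since QCD is blind to electric charge, Eq.~\eqref{eq:spectrum} gives
\begin{equation}
 \boxed{\chi'(T')=r^4\chi(T'/r),}
 \label{eq:chi}
\end{equation}
as in Ref.~\cite{RW}. The leading correction comes from running. A
flavor-universal factor can be absorbed into $v'$. The hypercharge term in
$16\pi^2\,\dd\ln Y/\dd\ln\mu$ is $-\frac{17}{12}g_Y^2$ for charge $2/3$
and $-\frac5{12}g_Y^2$ for charge $-1/3$. Flipping therefore multiplies
$m_u$ by $e^{-\epsilon}$ and $m_d$ by $e^{\epsilon}$, where
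\begin{equation}
 \epsilon=\int\frac{g_Y^2\,\dd\ln\mu}{16\pi^2}
 =\frac3{41}\ln\frac{g_Y^2(10^{16}\,\GeV)}{g_Y^2(m_t)}\simeq0.032 .
\end{equation}
QED running below the weak scale raises this to $0.036$. We choose $v'$ so
that $m_u'+m_d'=r(m_u+m_d)$. Then $\chi'\propto m_u'm_d'/(m_u'+m_d')$
\cite{Grilli} falls by the fraction
$2\epsilon(m_d-m_u)/(m_d+m_u)\simeq0.027$. At $r=5$, $R_a$ changes from
$25.0$ to $24.7$. We neglect corrections of this size below.

\subsection{Twin hadrons from visible measurements}

The light-quark theory is a rescaled copy of ours with the sign of
$m_d-m_u$ reversed. Isospin-symmetric quantities follow by dimensional
analysis. So does the pion mass splitting, which is electromagnetic at first
order. The strong and electromagnetic contributions to the nucleon splitting
now add. With the electromagnetic part equal to $1.0\,\MeV$ \cite{BMW},
\begin{equation}
 m_{p'}-m_{n'}\simeq r\,(1.3+2\times1.0)\,\MeV=3.3\,r\,\MeV .
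 \label{eq:splitting}
\end{equation}
Both nucleons are stable, because beta decay is closed. From now on,
unprimed masses and cross sections have visible-sector values, and
$\Th\equiv T'/r$. Twin cross sections carry a factor $r^{-2}$.

\subsection{Why the unflipped benchmark fails}
\label{sec:unflipped}

For $y_H'=+1/2$, twin neutrons decay or bind into nuclei. The twin matter
is then a plasma that oscillates with the twin photons until it recombines
\cite{Chacko}, at $\Th\simeq0.3$--$1\,\eV$. For $r=5$ and the photon
temperature ratio $0.371$ of Ref.~\cite{RW}, this occurs at
$1+z=(1.7\text{--}5.7)\times10^4$. During radiation domination the
conformal time is $\tau\simeq4.6\times10^5\,\mathrm{Mpc}/(1+z)$. The baryon
loading is $\mathcal R=3\rho_{B'}/4\rho_{\gamma'}=1.9\times10^5/(1+z)$. The
sound horizon is
\begin{equation}
 r_s=\int_0^\tau\frac{\dd\tilde\tau}{\sqrt{3(1+\mathcal R)}}
 =\frac{2\tau}{\sqrt3}\,\frac{\sqrt{1+\mathcal R}-1}{\mathcal R}
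 \simeq3\text{--}7\ \mathrm{Mpc}.
\end{equation}
Thus $97\%$ of the dark matter oscillates, with a peak near
$k=2\pi/r_s\simeq(1\text{--}3)\,h\,\mathrm{Mpc}^{-1}$. The Lyman-$\alpha$
forest allows at most $30\%$, at $95\%$ credibility, for peaks between
$0.2$ and $50\,h\,\mathrm{Mpc}^{-1}$ \cite{Yuan}. The unflipped benchmark
is excluded, and we now consider only $y_H'=-1/2$.

\section{Baryon number, radiation, and axion abundance}
\label{sec:background}

\subsection{Equal baryon numbers}

The only singlet mass term that conserves $\mathcal Q$ is $N^TME'$.
Integrating out these fields pairs visible and twin neutrinos into light
Dirac fermions \cite{Gu,Earl}, with
\begin{equation}
 m_\nu=-\tfrac12vv'\,Y_eM^{-1}Y_\nu^T .
\end{equation}
The Yukawa matrices are invertible, so $M$ can be chosen to reproduce the
observed masses and mixings. For $m_\nu\lesssim0.05\,\eV$, its singular
values exceed $(0.3\,\GeV)\,rm_e/(0.05\,\eV)\sim10^7\,\GeV$.

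Assumption (c) gives equal $B-L$ densities. The two sectors have the same
gauge representations, so sphalerons convert the same fraction into baryon
number, apart from small top-mass corrections \cite{HarveyTurner}. Hence
$n_{B'}=n_B$. With $\Omega_{\rm DM}h^2=0.120$ and $\Omega_bh^2=0.0224$,
\begin{equation}
 \frac{n_{B'}}s=Y_B=8.70\times10^{-11},\qquad r=5.36\,(1-F_a).
 \label{eq:closure}
\end{equation}
The range in Eq.~\eqref{eq:range} corresponds to $4.8\le r\le5.4$. The
common asymmetry is taken from observation.

\subsection{Expansion rate and extra radiation}

The baths remain separate for reheating temperatures such as
$T_R=10^4$--$10^6\,\GeV$. These lie below $M$ and above both electroweak
scales. They are also far below the axion decoupling temperature, about
$10^9\,\GeV$ at $f_a=10^{12}\,\GeV$ \cite{GrafSteffen}. Since the axion
production rate divided by $H$ is roughly proportional to $T$, thermal
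axions reach at most about $10^{-3}$ of their equilibrium density.

Let $g_{*s}'$ count twin entropy relative to the twin photon temperature,
and let $g_{\rm tot}$ count all radiation energy relative to the visible
temperature. Define $G=g_{*s}'/\zeta$ and
$w=g_{*s}^{2/3}/g_{\rm tot}^{1/2}$. Eliminating the visible temperature
gives
\begin{equation}
 s=\frac{2\pi^2}{45}\,G\,T'^3,\qquad
 H=\frac{\pi}{\sqrt{90}}\,\frac{G^{2/3}\,T'^2}{w\,\Mbar}.
 \label{eq:H}
\end{equation}
The Standard Model degrees of freedom imply $1.3\le w\le2.2$ at all
temperatures. For $\Th\le2.5\,\MeV$ the twin entropy is in photons and
decoupled neutrinos, and the neutrinos are no hotter than the photons. Thus
$g_{*s}'$ is constant and lies between $2$ and $29/4$. In this period
$T'\propto1/A$, where $A$ is the scale factor, and $G\ge2/\zeta\ge39$.

Let $\phi$ be the fraction of twin entropy in neutrinos. With the late
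visible value $g_{*s,0}=3.93$,
\begin{equation}
 \Delta\Neff=\frac{(g_{*s,0}\,\zeta)^{4/3}}{\frac74(4/11)^{4/3}}
 \left[\frac{(1-\phi)^{4/3}}{2^{1/3}}
      +\frac{\phi^{4/3}}{(21/4)^{1/3}}\right].
\end{equation}
The bracket is convex in $\phi$. Its minimum is $(29/4)^{-1/3}$, at equal
temperatures, and its maximum is $2^{-1/3}$, at $\phi=0$. Whenever the twin
neutrinos decouple, therefore,
\begin{equation}
 7.0\,\zeta^{4/3}\le\Delta\Neff\le10.9\,\zeta^{4/3}.
 \label{eq:Neff}
\end{equation}

\subsection{Misalignment}

Equation~\eqref{eq:chi} allows us to reuse the calculation of
Ref.~\cite{RW}; see also Ref.~\cite{Giannotti}. With Eq.~\eqref{eq:H}, the
onset condition $r^2\sqrt{\chi(\Th)}/f_a=3H$ has no explicit dependence on
$r$. For $\chi\propto\Th^{-8}$ it gives
$\Th_{\rm osc}^6\propto1/(f_aG^{2/3})$. The yield scales as
$f_a^2\Theta_i^2H/s\propto f_a^2\Theta_i^2/(rG^{1/3}\Th_{\rm osc})$, and the
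final mass as $r^2/f_a$. Normalizing to Ref.~\cite{RW} and neglecting the
slow variation of the degrees of freedom, we have at small angles
\begin{equation}
 \Omega_ah^2\simeq0.0031\,\frac r5
 \left(\frac{\Theta_i}{0.1}\right)^2
 \left(\frac{f_a}{10^{12}\,\GeV}\right)^{7/6}
 \left(\frac{\zeta}{0.051}\right)^{2/9}.
 \label{eq:Omega}
\end{equation}
The heavier twin leptons enter only through the equation of state. At onset
they supply at most $10.5$ of about $66$ degrees of freedom. Since
$\Omega_a\propto G^{-2/9}$, removing them entirely would change the result
by about $4\%$.

\section{The charged fraction of twin matter}
\label{sec:charged}

\subsection{Charge neutrality and a closed inequality}

Consider the interval from $\Th_1=2.5\,\MeV$ to $\Th_2=0.5\,\MeV$. The
massive twin particles are then nucleons and pions, in kinetic equilibrium
with the photons. Appendix~\ref{app:kinetics} checks these statements. The
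number of negative pions changes through
\begin{equation}
 \pi^-p\leftrightarrow n\pi^0,\ n\gamma,\qquad
 \pi^-\pi^+\leftrightarrow\pi^0\pi^0,\ \gamma\gamma,
\end{equation}
while $\pi^0\leftrightarrow\gamma\gamma$ holds the neutral pions in
equilibrium. Hence
\begin{equation}
 \dot n_-+3Hn_-=
 -\frac{\langle\sigma v\rangle_1}{r^2}\left(n_-n_p-Kn_nn_{\rm eq}\right)
 -\frac{\langle\sigma v\rangle_2}{r^2}\left(n_-n_+-n_{\rm eq}^2\right).
 \label{eq:boltzmann}
\end{equation}
Here $n_{\rm eq}$ is the density of one charged twin pion at zero chemical
potential. The equilibrium proton-to-neutron ratio $K$ is less than one by
Eq.~\eqref{eq:splitting}.

Both threshold cross sections are measured in hadronic atoms. An atom of
reduced mass $\mu$ has width $\Gamma_{1s}=\sigma v\,(\alpha\mu)^3/\pi$, up
to corrections of several percent. The pionic-hydrogen width $0.86\,\eV$
\cite{Hirtl} gives $(\sigma v)_1=4.5\times10^{-17}\,\mathrm{cm^3\,s^{-1}}$.
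The pionium lifetime $3.15$ fs \cite{DIRAC} gives
$(\sigma v)_2=5.8\times10^{-17}\,\mathrm{cm^3\,s^{-1}}$. Flipping and
thermal motion increase these rates moderately
(Appendix~\ref{app:kinetics}). We need only
\begin{equation}
 \sigma_0\le\langle\sigma v\rangle_{1,2}\le3\sigma_0,\qquad
 \sigma_0=4\times10^{-17}\,\mathrm{cm^3\,s^{-1}}
 =3.43\times10^{-6}\,\MeV^{-2}.
 \label{eq:sigma0}
\end{equation}

Charge neutrality reads $n_p+n_+=n_-$. The two loss terms in
Eq.~\eqref{eq:boltzmann} therefore sum to at least $\sigma_0n_-^2/r^2$,
however the positive charge is divided. Using $n_n\le n_{B'}$ and
$n_{\rm eq}\le n_{B'}$ in the gain terms, we find for $X\equiv n_-/n_{B'}$
\begin{equation}
 \dot X\le-\lambda X^2+S,\qquad
 \lambda=\frac{\sigma_0n_{B'}}{r^2},\qquad
 S=\frac{6\sigma_0n_{\rm eq}}{r^2}.
 \label{eq:riccati}
\end{equation}
Now define
\begin{equation}
 W(t)=\left(\int_{t_1}^t\lambda\,\dd t'\right)^{-1}
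      +\int_{t_1}^tS\,\dd t' .
\end{equation}
It satisfies $\dot W\ge-\lambda W^2+S$ and diverges as $t\to t_1$.
Subtracting, $\frac{\dd}{\dd t}(X-W)\le-\lambda(X+W)(X-W)$. The difference
$X-W$ starts negative and therefore stays negative. Thus $X\le W$ for every
initial composition, including any produced by the twin lepton asymmetry.

\subsection{Evaluation of the bound}

Equations~\eqref{eq:closure} and \eqref{eq:H} give
\begin{equation}
 \frac{n_{B'}}H=1.325\,Y_B\Mbar\,wG^{1/3}r\Th
 =(2.81\times10^{11}\,\MeV)\,wG^{1/3}r\Th .
 \label{eq:nH}
\end{equation}
With $\dd t=-\dd\Th/(H\Th)$, $w\ge1.3$, and $G\ge2/\zeta$,
\begin{equation}
 \int_{t_1}^{t_2}\lambda\,\dd t\ge
 1.69\times10^6\,\frac5r\left(\frac{0.051}\zeta\right)^{1/3}.
\end{equation}
For the source, put $x=m_\pi/\Th$, so that $x_1=55.8$. Since
$S/H\propto x^{1/2}e^{-x}$, its integral over $\dd x/x$ is at most its
initial value divided by $x_1$. At $\Th_1$ we have
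$n_{\rm eq}=2.4\times10^{-22}r^3\,\MeV^3$ and
$H\ge4.4\times10^{-21}r^2(0.051/\zeta)^{2/3}\,\MeV$. Therefore
\begin{equation}
 \int_{t_1}^{t_2}S\,\dd t\le
 4.1\times10^{-9}\,\frac5r\left(\frac\zeta{0.051}\right)^{2/3}.
\end{equation}
After $t_2$, creating a pion costs more than $200\,T'$, even on a nucleus,
so $X$ can only decrease. Adding the two terms of $W(t_2)$ gives
\begin{equation}
 \boxed{X\le6\times10^{-7}\,\frac r5
 \left(\frac\zeta{0.051}\right)^{1/3}.}
 \label{eq:Xbound}
\end{equation}

The surviving protons later capture neutrons. No reaction network is needed
to bound the outcome, because the total positive charge is $Xn_{B'}$. Twin
nuclei are rescaled copies of ours, and no bound nucleus has a larger ratio
of mass number to charge than $^8$He. Including the pions, the charged
fraction of the twin mass obeys
\begin{equation}
 F_{\rm ch}\le\left(4+\frac{m_\pi}{m_N}\right)X<3\times10^{-6}.
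 \label{eq:Fch}
\end{equation}
The remainder is free twin neutrons. There are no stable twin atoms, since a
nucleus absorbs any pion bound to it.

\section{Kinetic decoupling and linear perturbations}
\label{sec:perturbations}

A small charged fraction is not sufficient by itself, because nuclear
scattering can transmit photon pressure to the neutrons \cite{Asadi}. We
therefore bound the total momentum that the photons can deliver, and allow
all of it to reach the neutrons.

For $\Th\le\Th_2$, pions scatter with the Thomson cross section. Neutrons
scatter through their magnetic moment $\kappa_n=-1.913$ \cite{Low}:
\begin{equation}
 \sigma_\pi=\frac{8\pi\alpha^2}{3m_\pi^2}
 =2.29\times10^{-8}\,\MeV^{-2},\qquad
 \sigma_n(\omega)=c_n\omega^2,
\end{equation}
where
$c_n=4\pi\alpha^2\kappa_n^4/(3m_N^4)=3.86\times10^{-15}\,\MeV^{-4}$.
Protons and light nuclei scatter less per unit charge than pions. The
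cross section per baryon is thus at most $2X\sigma_\pi+c_n\omega^2$.

Both angular distributions are forward--backward symmetric. For a Planck
occupation number $f(\omega)$, the drag rate per unit twin mass is bounded
by
\begin{align}
 \Gamma_D&\le\frac r{3\pi^2m_N}\int_0^\infty\dd\omega\,\omega^4
 \left(2X\sigma_\pi+c_n\omega^2\right)
 \left(-\frac{\partial f}{\partial\omega}\right)\nonumber\\
 &=\frac{4\pi^2}{45}\,\frac{r\Th^4}{m_N}
 \left(2X\sigma_\pi+\frac{20\pi^2}7\,c_n\Th^2\right).
 \label{eq:drag}
\end{align}
Equation~\eqref{eq:H} gives $H\ge7.13\times10^{-22}r^2\Th^2/\MeV$, which
remains true after matter domination begins. With Eq.~\eqref{eq:Xbound},
\begin{equation}
 \frac{\Gamma_D}H\le7.2\times10^3\left(\frac\Th\MeV\right)^2
 +3.0\times10^4\left(\frac\Th\MeV\right)^4 .
\end{equation}
It follows that $\Gamma_D/H\le(\Th/\Th_d)^2$ below
$\Th_d=11.7\,\mathrm{keV}$. Entropy conservation gives
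$A=(g_{*s,0}/G)^{1/3}T_0/T'$, where $T_0$ is the present CMB temperature.
The comoving Hubble radius therefore obeys
\begin{equation}
 \frac1{AH}\le\frac{\sqrt{90}}\pi\,
 \frac{2.2\,\Mbar}{(g_{*s,0}G)^{1/3}\,T_0\,r\Th}
 \le L_d\,\frac{\Th_d}\Th,\qquad L_d=1.5\ \mathrm{kpc}.
\end{equation}
A mode with $kL_d<1$ enters the horizon at $\Th\le kL_d\Th_d$. The drag
accumulated after entry is
\begin{equation}
 \boxed{\int_{\rm entry}^{\rm today}\Gamma_D\,\dd t
 \le\tfrac12(kL_d)^2 .}
 \label{eq:dragbound}
\end{equation}
Before entry, an adiabatic mode has no relative velocity between photons and
matter at leading order in $k/AH$. The right side is $1.3\times10^{-3}$ at
$k=50\,h\,\mathrm{Mpc}^{-1}$, the smallest scale tested in
Ref.~\cite{Yuan}, and is below $10^{-6}$ on CMB scales. Thermal pressure of
the neutrons is also confined to kiloparsec scales
(Appendix~\ref{app:kinetics}).

The same cross sections and Eq.~\eqref{eq:nH} show that a twin photon scatters
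less than $10^{-3}$ times per Hubble time below $\Th_d$. The twin radiation
is therefore free streaming. Its comoving energy is also fixed before
visible nucleosynthesis. On observed scales the model is thus $\Lambda$CDM
with constant, free-streaming $\Delta\Neff$, and published limits on that
model apply directly. (The twin neutrinos add less than $8\%$ to the
neutrino mass density.)

The joint analysis of Ref.~\cite{GoldsteinHill} gives $\Delta\Neff<0.107$ at
$95\%$ confidence. By Eq.~\eqref{eq:Neff}, this holds for every
\begin{equation}
 \zeta\le0.031 .
\end{equation}

\section{From the axion locus to dark-matter self-interactions}
\label{sec:sidm}

Twin neutrons in halos scatter in the $^1S_0$ channel. Unpolarized identical
fermions with singlet amplitude $f_0$ have
$\sigma=\frac14\cdot\frac12\cdot4\pi|2f_0|^2=2\pi|f_0|^2$. Write the twin
scattering length and effective range as $a_s/r$ and $r_0/r$. At relative
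velocity $v_{\rm rel}$, the effective-range expansion gives
\begin{equation}
 \frac\sigma{m_{n'}}=\frac{2\pi a_s^2}{m_Nr^3}\,
 \frac1{(1-a_sr_0p^2/2)^2+a_s^2p^2},\qquad
 p=\frac{m_Nv_{\rm rel}}2 .
 \label{eq:sidm}
\end{equation}
Rescaling nucleon scattering in this way is standard \cite{Cline,Farina}. It
is usually imprecise because $a_s$ is very sensitive to $m_\pi/\Lambda$.
Here that ratio has its physical value.

The strong scattering lengths are $a_{nn}=-18.9(4)$ fm and
$a_{pp}=-17.3(4)$ fm, with $r_0\simeq2.8$ fm \cite{Gardestig}. The twin
neutron has the quark charges of our neutron and the quark masses of our
proton. Including the magnetic correction of $+0.3$ fm, its scattering
length is $-18.6$ fm if the observed difference is electromagnetic, and
$-17.0$ fm if it is due to $m_d-m_u$. To allow for partial cancellation
between the two, we adopt $a_s=-17.5\pm1.5$ fm. This is an estimate of the
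hadronic uncertainty and not a confidence interval. The negative sign means
that the twin dineutron is unbound.

Eliminating $r$ with Eq.~\eqref{eq:Ra} gives, at low velocity,
\begin{equation}
 \boxed{\frac\sigma{m_{n'}}
 =\frac{(11.6\pm2.0)\,\cmg}{(R_a^2-1)^{3/4}}.}
 \label{eq:relation}
\end{equation}
This relation does not depend on $f_a$, $\Theta_i$, $\zeta$, or the
baryon asymmetry. Adding Eq.~\eqref{eq:closure} leaves a one-parameter
family,
\begin{equation}
 \boxed{R_a\simeq28.7\,(1-F_a)^2,\qquad
 \frac\sigma{m_{n'}}\simeq\frac{(0.075\pm0.013)\,\cmg}{(1-F_a)^3}.}
 \label{eq:family}
\end{equation}
For $F_a\le0.1$ this gives $R_a=23$--$29$ and
$\sigma/m_{n'}=0.06$--$0.12\,\cmg$. With the anomaly ratio $E/N=8/3$
assumed in Ref.~\cite{RW}, the photon coupling is
\begin{equation}
 |g_{a\gamma\gamma}|=\frac{1.52\times10^{-10}}{R_a}\,
 \frac{m_a}\eV\,\GeV^{-1}
 =(5.3\text{--}6.6)\times10^{-12}\,\frac{m_a}\eV\,\GeV^{-1}.
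\end{equation}

Cluster strong lensing gives $\sigma/m<0.13\,\cmg$ at $95\%$ confidence,
for $v_{\rm rel}\simeq1500\,\mathrm{km\,s^{-1}}$ \cite{Andrade}. At that
velocity Eq.~\eqref{eq:sidm} is about $5\%$ below its low-velocity value.
The whole family satisfies this limit, as well as the weaker limit from
merging clusters \cite{Jee}. A limit of $0.05\,\cmg$ would exclude it.
Table~\ref{tab:compare} gives a point with the same axion mass and coupling as
the benchmark of Ref.~\cite{RW}.

\begin{table}[t]
\caption{The two hypercharge assignments at $r=5$ and
$f_a=10^{12}\,\GeV$. In the unflipped column, the first five rows follow
from Ref.~\cite{RW}, and the next two from Sec.~\ref{sec:unflipped}.}
\label{tab:compare}
\begin{tabular*}{\textwidth}{@{\extracolsep{\fill}}lcc@{}}
\toprule
Quantity & Unflipped & Flipped\\
\midrule
$R_a$ & $25$ & $25$\\
$\zeta,\ \Theta_i$ & $0.051,\ 0.10$ & $0.02,\ 0.18$\\
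$F_a$ & $0.026$ & $0.07$\\
$n_{B'}/n_B$ & $1.04$, chosen & $1$, by conservation\\
$\Delta\Neff$ (limit $0.107$) & $0.14$ & $0.04$--$0.06$\\
Twin mass in charged particles & $\simeq1$ & $<2\times10^{-6}$\\
Dark acoustic scale & $3$--$7$ Mpc & $<1.5$ kpc\\
Cluster $\sigma/m$ in $\cmg$ (limit $0.13$) & not computed & $0.07$--$0.10$\\
\bottomrule
\end{tabular*}
\end{table}

\section{Conclusion}

A uniformly rescaled twin Standard Model with our Yukawa matrices has two
possible hypercharge assignments. They give the same strong-CP angle and, to
a few percent, the same axion mass and abundance. The benchmark of
Ref.~\cite{RW} uses the first and is excluded by the Lyman-$\alpha$ forest.
Under assumptions (a)--(c), the second gives twin matter that is neutral to
three parts per million and behaves as cold dark matter on all observed
linear scales. It satisfies the radiation limit for
$10^{-3}\le\zeta\le0.031$. It predicts Dirac neutrinos, a narrow band for the
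axion--photon coupling, and a self-interaction within about a factor of two of
the cluster-lensing limit.

The bounds on the charged fraction and the photon drag follow from the
kinetic equations and the stated hadronic inputs. The leptonic correction to
$\bar\theta$, the late heating of the neutrons, and the uncertainty in
$a_s$ are estimates. We have not derived the relation
$v'/v\simeq\Lambda'/\Lambda$, the entropy ratio, or the size of the common
asymmetry. Nor have we shown that the F-theory construction motivating
Ref.~\cite{RW} admits the flipped assignment. These remain questions for an
ultraviolet completion.

\appendix
\section{Validity of the kinetic description}
\label{app:kinetics}

\paragraph{Cross sections.}
Flipping changes the charge-exchange and radiative-capture amplitudes only
through isospin breaking, at the percent level. It raises the energy released
in $\pi^-p\to n\pi^0$ from $3.3$ to $7.9\,\MeV$ in rescaled units. This
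$s$-wave rate is proportional to the final momentum and grows by a factor
$1.5$. Charge exchange is $61\%$ of the measured width, so $(\sigma v)_1$
becomes about $6\times10^{-17}\,\mathrm{cm^3\,s^{-1}}$. Between $\Th_1$ and
$\Th_2$, thermal kinetic energy and Coulomb attraction together increase each
rate by less than $60\%$. Both rates lie inside the range in
Eq.~\eqref{eq:sigma0}.

\paragraph{Other species.}
At $\Th=20\,\MeV$, Eq.~\eqref{eq:nH} and a hadronic cross section give an
antinucleon annihilation rate above $10^7H$, so no antinucleons survive.
Charged leptons and heavier hadrons decay quickly. At $\Th_1$ the lightest
lepton has a Boltzmann factor of at most $e^{-64}$ relative to the pion.
Nuclei have not yet formed at $\Th_2$. For $G\le7250$ the Saha equation
gives
\begin{equation}
 \frac{n_d}{n_p}\le\frac34\,\frac{n_{B'}}{r^3}
 \left(\frac{4\pi}{m_N\Th_2}\right)^{3/2}e^{2.22\,\MeV/\Th_2}
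 \simeq10^{-8},
\end{equation}
and heavier nuclei are rarer.

\paragraph{Kinetic equilibrium.}
The magnetic term in Eq.~\eqref{eq:drag} alone exceeds $H$ by more than an
order of magnitude at $\Th_2$, throughout the range in
Eq.~\eqref{eq:range}. The Thomson rates for protons and pions exceed
$10^5H$. The twin $\pi^0$ width, $7.8\,r\,\eV$, is larger still. Neutral
pions from capture decay before they scatter, and the resulting photons lie
below the pion photoproduction threshold. A distortion of the high-energy
photon tail would affect only $S$. Even an enhancement of $S$ by $10^4$
could be removed by choosing $\Th_1=2.1\,\MeV$, which weakens
Eq.~\eqref{eq:Xbound} by $25\%$.

\paragraph{Late heating.}
Each late capture releases an energy of about $rm_\pi$. Suppose that the
matter is as hot as the twin photons. At low temperature the Coulomb
enhancement is then $C=4(\pi E_B/\Th)^{1/2}$, where
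$E_B\simeq3.5\,\mathrm{keV}$ is the pionic binding energy. For a capture
cross section of order $\sigma_0$, Eqs.~\eqref{eq:nH} and \eqref{eq:Xbound}
give at most about $C\Th/(2\,\MeV)$ captures per pion per e-fold. The heat
per baryon per e-fold, in units of $T'$, is at most about
$CXm_\pi/(2\,\MeV)$. This grows to about $0.1$ at matter--radiation
equality and is constant afterward. Captures therefore do not keep the matter
hotter than the photons. The comoving Jeans scale,
$(5\Th/3m_N)^{1/2}/(AH)$, is then at most about $2$ kpc.

\end{document}
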